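\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks
\newcommand{\R}{\mathbb{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[A sharp Merle-Zaag-type theorem]{A sharp Merle-Zaag-type theorem for the fully fractional heat equation}
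\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study solutions, of arbitrary sign, of
\[
(\partial_t-\Delta)^\sigma u=|u|^{p-1}u\ \text{ in }\R^n\times(-\infty,0),\qquad 0<\sigma<1,
\]
which obey the Type I bound $|u|\le M(-t)^{-\sigma/(p-1)}$. We prove that all of them are independent of $x$ if and only if $(n-2\sigma)p\le n+2\sigma$. In that range the only solutions are $0$ and $\pm\kappa(T-t)^{-\sigma/(p-1)}$ with $T\ge0$. This removes the self-similarity and blow-up hypotheses from the theorems of Sire, Wei, Wu and Ye. For every larger $p$ we construct a self-similar solution with a bounded, positive, nonconstant profile. The construction uses threshold solutions whose energy lies, at all scales, below that of the singular steady state.
\end{abstract}

\maketitle

\section{Introduction}

Rescaling a Type I singularity of the Fujita equation
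\[
u_t=\Delta u+|u|^{p-1}u
\]
produces an ancient solution with $|u|\le M(-t)^{-1/(p-1)}$. For $(n-2)p\le n+2$, Giga-Kohn \cite{GK} showed that such a solution is independent of $x$ if it is self-similar, or if it blows up at the origin at the self-similar rate. For subcritical $p$, Merle-Zaag \cite{MZ98,MZ00} proved that neither hypothesis is needed, and Quittner \cite{Q} proved that positive ancient solutions always satisfy the bound. Between the Sobolev and Joseph-Lundgren exponents there are nonconstant radial profiles, found by ODE methods in \cite{Troy,Lepin,BQ}.

This paper treats the same questions for
\begin{equation}\label{eq}
(\partial_t-\Delta)^\sigma u=|u|^{p-1}u\quad\text{in }\R^n\times\R_-,
\end{equation}
where $n\ge1$, $0<\sigma<1$, $1<p<\infty$, $\R_-=(-\infty,0)$ and
\[
(\pm\partial_t-\Delta)^\sigma u(\cdot,t)=\frac1{|\Gamma(-\sigma)|}\int_0^\infty\big(u(\cdot,t)-e^{r\Delta}u(\cdot,t\mp r)\big)\frac{dr}{r^{1+\sigma}}.
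\]
Put
\[
\beta=\frac{\sigma}{p-1},\qquad \Gamma_\sigma(a)=\frac{\Gamma(a+\sigma)}{\Gamma(a)},\qquad \kappa=\Gamma_\sigma(\beta)^{\frac1{p-1}}.
\]
Let $p_S=\frac{n+2\sigma}{n-2\sigma}$ if $n>2\sigma$, and $p_S=\infty$ otherwise. The Type I bound for \eqref{eq} is
\begin{equation}\label{typeI}
\sup_{\R^n\times\R_-}(-t)^\beta|u(x,t)|<\infty.
\end{equation}

\begin{definition}
A measurable function $u$ satisfying \eqref{typeI} is a \emph{weak solution} of \eqref{eq} if $\iint u\,(-\partial_t-\Delta)^\sigma\varphi=\iint|u|^{p-1}u\,\varphi$ for all $\varphi\in C_c^\infty(\R^n\times\R_-)$. It is \emph{self-similar}, with \emph{profile} $v$, if $u=(-t)^{-\beta}v(x/\sqrt{-t})$.
\end{definition}

Sire-Wei-Wu-Ye extended the Giga-Kohn theory to \eqref{eq}. Their main result is the following.

\begin{known}[{\cite[Theorem 1.1]{SWWY}}]\label{thmA}
If $p\le p_S$, the only self-similar weak solutions of \eqref{eq} satisfying \eqref{typeI} are $0$ and $\pm\kappa(-t)^{-\beta}$.
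\end{known}

They also showed that self-similarity can be replaced by $\limsup_{t\to0^-}(-t)^\beta|u(0,t)|>0$, see \cite[Theorem 1.2]{SWWY}. Afterwards Guo-Ouyang-Xie \cite{GOX} ruled out positive solutions defined for all $t\in\R$ when $n\ge2$ and $p<p_S$. They obtained this from a universal estimate, which we now recall. Call $u$ a \emph{classical solution} in an open set if it is locally $C^{2\sigma+\epsilon,\sigma+\epsilon/2}_{x,t}$ there, solves the equation pointwise there, and satisfies
\begin{equation}\label{tail}
\int_{-\infty}^t\int_{\R^n}\frac{|u(x',t')|\,e^{-\frac{|x-x'|^2}{4(t-t')}}}{1+(t-t')^{\frac n2+1+\sigma}}\,dx'dt'<\infty
\end{equation}
at every point $(x,t)$ of its domain of definition.

\begin{known}[{\cite[Theorem 1.2]{GOX}}]\label{thmB}
Let $n\ge2$ and $p<p_S$. If $u\ge0$ is defined on $\R^n\times\R$ and is a classical solution of $(\partial_t-\Delta)^\sigma u=u^p$ in an open set $\Omega\ne\R^n\times\R$, then $u\le C(n,\sigma,p)\,d^{-2\beta}$ in $\Omega$, where $d$ is the parabolic distance to $\Omega^c$.
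\end{known}

These results do not classify ancient solutions, and they do not decide whether $p_S$ is the right exponent in Theorem \ref{thmA}. Our main theorem does both.

\begin{theorem}\label{main}
Let $n\ge1$, $0<\sigma<1$ and $1<p<\infty$.
\begin{enumerate}
\item[(i)] If $p\le p_S$, every weak solution of \eqref{eq} satisfying \eqref{typeI} is either $0$ or $\pm\kappa(T-t)^{-\beta}$ for some $T\ge0$.
\item[(ii)] If $p>p_S$, then \eqref{eq} has a positive self-similar weak solution which satisfies \eqref{typeI} and has a nonconstant profile.
\end{enumerate}
\end{theorem}

Part (i) contains both classification theorems of \cite{SWWY}, and part (ii) shows that both fail for every $p>p_S$. We deduce (ii) from a more precise statement. For $0<a<\frac n2-\sigma$ let
\[
\mu(a)=4^\sigma\,\Gamma_\sigma(a)\,\Gamma_\sigma\big(\tfrac n2-\sigma-a\big),\qquad\text{so that}\qquad(-\Delta)^\sigma|x|^{-2a}=\mu(a)|x|^{-2a-2\sigma}.
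\]

\begin{theorem}\label{exist}
Assume that $p>p_S$ and
\begin{equation}\label{JL}
p\,\mu(\beta)>\mu\big(\tfrac{n-2\sigma}4\big).
\end{equation}
Then \eqref{eq} has a self-similar weak solution whose profile is radial, nonincreasing, and satisfies $0<v(z)\le C(1+|z|)^{-2\beta}$.
\end{theorem}

Condition \eqref{JL} describes the fractional Joseph-Lundgren range \cite{DDW}. It says that the singular steady state
\[
u_*=c_*|x|^{-2\beta},\qquad c_*=\mu(\beta)^{\frac1{p-1}},
\]
is unstable. Finally, Theorem \ref{thmB} lets us drop \eqref{typeI} for nonnegative solutions.

\begin{corollary}\label{cor}
Let $n\ge2$ and $p<p_S$. Every nonnegative classical solution of \eqref{eq} is either $0$ or $\kappa(T-t)^{-\beta}$ for some $T\ge0$.
\end{corollary}

\begin{remark}
The corollary is false at $p=p_S$, because of the stationary bubbles. The restriction $n\ge2$ comes from Theorem \ref{thmB}, which is not used elsewhere. When \eqref{JL} fails, the profile in Theorem \ref{main}(ii) is radial in a proper subset of the variables; we make no claim about fully radial profiles in that case.
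\end{remark}

\textbf{Main difficulties and ideas:} For part (i) we follow the plan of Merle-Zaag \cite{MZ98,MZ00}. One linearizes at $\kappa$ as $t\to-\infty$, studies the first three Hermite modes as in \cite{FK,HV}, and uses translations to exclude the nonconstant ones. Because \eqref{eq} has memory, these modes do not satisfy differential equations, and the Merle-Zaag blow-up criterion, which involves a single time, does not carry over. We introduce an average $\Phi$ of the perturbation over its past. It agrees with the perturbation up to quadratic terms, and it solves a \emph{local} equation with a nonnegative source. Hence all Gaussian means of $\Phi$ are nonpositive, and this forces the constant mode to dominate.

For Theorem \ref{exist}, the profile equation is nonlocal, so shooting is not available. We obtain the profile by rescaling a solution on the borderline between decay and growth. For $\sigma=1$ the link between threshold solutions and nonconstant profiles is known, see \cite{CDZ,MM}. The difficulty is that the limit could be singular, for instance equal to $u_*$, and we have no intersection number to prevent this. We use instead the supremum of the Giga-Kohn energy over all scales. This is a version of the entropy of Colding-Minicozzi \cite{CM}, which Wang-Wei-Wu \cite{WWW} adapted to the Fujita equation. The key step is Proposition \ref{data}: under \eqref{JL}, a path of initial data can cross the threshold while its entropy stays below that of $u_*$.

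Section \ref{S2} sets up the integral equation, the self-similar coordinates and the monotonicity formula. Theorem \ref{main}(i) and Corollary \ref{cor} are proved in Section \ref{S3}. Section \ref{S4} extracts a bounded profile from a solution of small energy. Section \ref{S5} constructs such a solution and proves Theorems \ref{exist} and \ref{main}(ii). Some routine proofs are in Appendix \ref{App}.

\textbf{Notations:}
\begin{itemize}
\item $X=(x,y)\in\R^{n+1}_+=\R^n\times(0,\infty)$, and $\rho(\cdot)=e^{-|\cdot|^2/4}$ in any dimension.
\item $d\gamma=(4\pi)^{-n/2}\rho(z)\,dz$. The norm of $L^q(\gamma)$ is $\|\cdot\|_q$, and $\|\phi\|_{q,s}=\sup_{s'\le s}\|\phi(\cdot,s')\|_q$.
\item $\hat g(\lambda)=\int_0^\infty e^{-\lambda r}g(r)\,dr$.
\item We often use that $\beta p=\beta+\sigma$, that $\Gamma_\sigma(\beta+1)=p\,\Gamma_\sigma(\beta)$, and that $\Gamma_\sigma$ is strictly increasing on $(0,\infty)$.
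\end{itemize}

\section{Preliminaries}\label{S2}

Let
\[
G(X,t)=\frac{t^{\sigma-1}}{\Gamma(\sigma)}\,\frac{e^{-|X|^2/4t}}{(4\pi t)^{n/2}},\qquad
\cG f(X,t)=\int_{-\infty}^t\int_{\R^n}G\big((x-x',y),t-t'\big)f(x',t')\,dx'dt',
\]
and let $If$ be the restriction of $\cG f$ to $y=0$.

\begin{lemma}\label{integral}
A measurable function $u$ satisfying \eqref{typeI} is a weak solution of \eqref{eq} if and only if $u=I(|u|^{p-1}u)$ almost everywhere.
\end{lemma}

The proof is in Appendix \ref{App}. We always take the continuous representative given by this formula.

The self-similar coordinates with center $t_0$ are
\begin{equation}\label{coord}
Z=\frac X{\sqrt{t_0-t}},\qquad z=\frac x{\sqrt{t_0-t}},\qquad s=-\log(t_0-t).
\end{equation}
The center is $0$ unless stated otherwise. Let
\[
P_r\phi(z)=\int\phi\big(e^{-r/2}z+\sqrt{1-e^{-r}}\,z'\big)\,d\gamma(z')
\]
be the Ornstein-Uhlenbeck semigroup. It multiplies Hermite polynomials of degree $j$ by $e^{-jr/2}$. By Nelson's theorem \cite{Nelson},
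\begin{equation}\label{hyper}
\|P_r\phi\|_{q'}\le\|\phi\|_q\qquad\text{if }1<q\le q'\le1+e^r(q-1).
\end{equation}
For $g\in L^1(0,\infty)$ define
\[
(g\star\phi)(\cdot,s)=\int_0^\infty g(r)\,P_r\phi(\cdot,s-r)\,dr.
\]
Then $\|g\star\phi\|_{q,s}\le\|g\|_{L^1}\|\phi\|_{q,s}$ and $g_1\star(g_2\star\phi)=(g_1*g_2)\star\phi$. The substitution $t'=te^r$ gives
\begin{equation}\label{Istar}
I\big((-t)^{-\beta p}\phi(z,s)\big)=(-t)^{-\beta}\kappa^{1-p}\,k\star\phi,\qquad
k(r)=\frac{\Gamma_\sigma(\beta)}{\Gamma(\sigma)}(1-e^{-r})^{\sigma-1}e^{-\beta r}.
\end{equation}
Euler's Beta integral gives $\hat k(\lambda)=\Gamma_\sigma(\beta)/\Gamma_\sigma(\beta+\lambda)$, in agreement with the spectral formula of \cite{SWWY}. In particular $\hat k(0)=1$ and $\hat k(1)=1/p$. Thus weak solutions satisfying \eqref{typeI} correspond, through $u=\kappa(-t)^{-\beta}w(z,s)$, to bounded continuous solutions of
\begin{equation}\label{weq}
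w=k\star(|w|^{p-1}w)\quad\text{in }\R^n\times\R.
\end{equation}

Next we recall the linear extension problem \cite{NS,ST}. Let
\[
d\nu=\frac{\Gamma(\sigma)}{2^{1-2\sigma}\Gamma(1-\sigma)}\,y^{1-2\sigma}\,dx\,dy,
\]
and let $S(t)$ be the Neumann heat semigroup of the form $\int|\nabla U|^2d\nu$. It is the product of $e^{t\Delta}$ and a Bessel semigroup in $y$. Its kernel with respect to $\nu$ equals $G(X-X',t)$ when $X$ or $X'$ lies on $\{y=0\}$. The solution with data $W$ at time $t_1$ and bounded boundary flux $f$ is
\begin{equation}\label{duhamel}
U(t)=S(t-t_1)W+\cG(f\one_{t>t_1})(t).
\end{equation}

Let $\cH=L^2(\rho\,d\nu)$ and $\cH^1=\{V\in\cH:|\nabla V|\in\cH\}$. Write $U=(t_0-t)^{-\beta}V(Z,s)$ and $f=(t_0-t)^{-\beta p}g$, and let $v$ be the trace of $V$. The weak form of \eqref{duhamel} is then
\begin{equation}\label{weak}
\int(V_s\varphi+\nabla V\cdot\nabla\varphi+\beta V\varphi)\rho\,d\nu=\int_{\R^n}g\,\varphi(\cdot,0)\rho\,dz,\qquad\varphi\in\cH^1.
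\end{equation}
When $g=g(z,v)$, the associated energy is
\begin{equation}\label{energy}
E[V]=\frac12\int(|\nabla V|^2+\beta V^2)\rho\,d\nu-\int_{\R^n}\int_0^{v(z)}g(z,\xi)\,d\xi\,\rho\,dz.
\end{equation}
We need the following form of the Giga-Kohn formula; compare \cite{GK,Bus,SWWY}. It is proved in Appendix \ref{App}.

\begin{proposition}[Monotonicity formula]\label{monotone}
Let $g(z,v)$ be bounded, measurable, and uniformly Lipschitz in $v$. Suppose that $U$ satisfies \eqref{duhamel} on $[t_1,t_0)$ with $f=(t_0-t)^{-\beta p}g(z,v)$, and that $V(s_1)\in\cH^1$, where $s_1=-\log(t_0-t_1)$. Then for $s_1\le s<s'$,
\begin{equation}\label{mono}
\|V(s')-V(s)\|_{\cH}^2\le(s'-s)\big(E[V(s)]-E[V(s')]\big).
\end{equation}
\end{proposition}

Fix for the rest of the paper a number $\vartheta$ with $\sigma<\vartheta<\min\{2\sigma,1\}$. Then $y^{\vartheta-1}\in\cH$. The next statement is contained in \cite[Proposition 5.3]{SWWY}. We include its short derivation from Theorem \ref{thmA}.

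\begin{proposition}\label{limit}
Let $p\le p_S$. Every bounded solution of \eqref{weq} converges locally uniformly to $0$, $1$ or $-1$ as $s\to-\infty$.
\end{proposition}

\begin{proof}
Let $U=\cG(|u|^{p-1}u)$. Since $\int|\nabla G|\,dx\le Cy^{\vartheta-1}t^{\sigma-1-\vartheta/2}$, the function $V(s)$ is bounded in $L^\infty\cap\cH^1$ uniformly in $s$. Apply Proposition \ref{monotone}, with $|v|^{p-1}v$ truncated outside the range of $v$. The energy is bounded and monotone, so $\|V(s+r)-V(s)\|_{\cH}\to0$ as $s\to-\infty$, for each $r$.

By the formula for $\cG$, the translates of $V$ in $s$ are locally equicontinuous up to the boundary. Hence each limit of translates of $w$ towards $-\infty$ is a bounded solution of \eqref{weq} independent of $s$. By Theorem \ref{thmA} it is $0$ or $\pm1$. The limit is unique because $w(0,\cdot)$ is continuous.
\end{proof}

\section{Liouville theorem}\label{S3}

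We first compare the Gaussian norms of a solution.

\begin{lemma}\label{norms}
Let $\phi$ be bounded on $\R^n\times\R$ and satisfy $|\phi|\le C_0\,k\star|\phi|$. Then $\|\phi\|_{q,s}\le C_q\|\phi\|_{2,s}$ for all $s$ and all $q<\infty$. If $\|\phi\|_{2,s}=0$ for one value of $s$, then $\phi\equiv0$.
\end{lemma}

\begin{proof}
Choose $\delta>0$ with $C_0\int_0^\delta k\le\frac12$, and split the integral at $r=\delta$. For $q'=1+e^\delta(q-1)$, inequality \eqref{hyper} gives
\[
\|\phi\|_{q',s}\le\tfrac12\|\phi\|_{q',s}+C_0\|\phi\|_{q,s-\delta}.
\]
Both assertions follow by iteration.
\end{proof}

The next lemma provides the kernel with which we average over the past.

\begin{lemma}\label{kernel}
Let $m=-p\hat k'(1)>0$ and $Q(r)=\frac pm\int_r^\infty e^{r-r'}k(r')\,dr'$. Then
\begin{equation}\label{Qode}
Q\in W^{1,1}(0,\infty),\qquad Q(0)=\frac1m,\qquad Q'=Q-\frac pmk.
\end{equation}
Moreover, there is $J\in L^1(0,\infty)$ such that $1-\hat Q=(1+\hat J)(1-p\hat k)$.
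\end{lemma}

\begin{proof}
For $g\in L^1(0,\infty)$, the function $g^\sharp(r)=\int_r^\infty e^{r-r'}g(r')\,dr'$ is integrable, and its Laplace transform is $(\hat g(1)-\hat g(\lambda))/(\lambda-1)$. This gives \eqref{Qode}, $\hat Q(1)=1$, and
\begin{equation}\label{two}
\frac{\lambda+1}{\lambda-1}(1-p\hat k)=1-p\hat k+2m\hat Q,\qquad
\frac{\lambda+1}{\lambda-1}(1-\hat Q)=1-\hat Q+2\widehat{Q^\sharp}.
\end{equation}
Expanding $(1-e^{-r})^{\sigma-1}$ in powers of $e^{-r}$, we get $\hat k(\lambda)=\sum_{j\ge0}a_j/(\lambda+\beta+j)$ with all $a_j>0$. So $\hat k$ is nonreal off the real axis and strictly decreasing on $[0,\infty)$. Thus the only zero of $1-p\hat k$ in $\operatorname{Re}\lambda\ge0$ is the simple zero $\lambda=1$, and the first function in \eqref{two} has no zero there.

The Paley-Wiener theorem \cite[Chapter 2, Theorem 4.1]{GLS} says that if $g\in L^1(0,\infty)$ and $1+\hat g\ne0$ in $\operatorname{Re}\lambda\ge0$, then $(1+\hat g)^{-1}=1+\hat g_1$ for some $g_1\in L^1(0,\infty)$. Dividing the second function in \eqref{two} by the first, we obtain $J$.
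\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
Let $w$ be a bounded solution of \eqref{weq}. By Proposition \ref{limit} and a change of sign, we may assume that $w$ tends to $0$ or $1$ as $s\to-\infty$.

\textbf{Step 1: positivity.} The negative part satisfies $w_-\le k\star w_-^p$, and $\|w_-\|_{2,s}\to0$ as $s\to-\infty$. By Lemma \ref{norms},
\[
\|w_-\|_{2,s}\le\|w_-\|_{2p,s}^p\le C\|w_-\|_{2,s}^p.
\]
So $\|w_-\|_{2,s}=0$ for very negative $s$, and $w_-\equiv0$. If the limit is $0$, the same argument applies to $w_+$, and $w\equiv0$.

From now on $w\ge0$ and $w\to1$. Put
\[
\phi=w-1,\qquad\varepsilon(s)=\|\phi\|_{2,s},\qquad N(\phi)=(1+\phi)^p-1-p\phi.
\]
By Lemma \ref{norms} we have $\|\phi\|_{q,s}\le C_q\varepsilon(s)$. We may assume that $\varepsilon>0$ everywhere, since otherwise $w\equiv1$. On the range of $\phi$ we have $0\le N\le C\phi^2$ and $N=\frac{p(p-1)}2\phi^2+O(|\phi|^3)$. Hence
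\[
\cR:=\phi-p\,k\star\phi=k\star N(\phi)\ge0,\qquad\|\cR\|_{2,s}\le C\varepsilon(s)^2.
\]

\textbf{Step 2: a local equation.} Let $\Phi=Q\star\phi$. By Lemma \ref{kernel}, $\phi-\Phi=\cR+J\star\cR$, so $\|\phi-\Phi\|_{2,s}\le C\varepsilon(s)^2$. Let the index $j$ denote the projection onto Hermite polynomials of degree $j$. Then
\[
\Phi_j(s)=\int_{-\infty}^sQ(s-s')e^{-j(s-s')/2}\phi_j(s')\,ds'
\]
is of class $C^1$, and \eqref{Qode} gives
\begin{equation}\label{modes}
\Phi_j'=\Big(1-\frac j2\Big)\Phi_j+\frac1m\cR_j.
\end{equation}
For $j\ge3$ we integrate \eqref{modes} from $-\infty$ and find
\[
\Big\|\sum_{j\ge3}\Phi_j(s)\Big\|_2\le\frac1m\int_0^\infty e^{-r/2}\|\cR(s-r)\|_2\,dr\le C\varepsilon(s)^2.
\]
Write $\Phi_0=a(s)$, $\Phi_1=b(s)\cdot z$ and $\Phi_2=A(s)z\cdot z-2\tr A(s)$, with $A$ symmetric. We have shown that
\begin{equation}\label{expand}
\|\phi-a-b\cdot z-\Phi_2\|_{2,s}\le C\varepsilon(s)^2,\qquad|a|+|b|+|A|\le C\varepsilon.
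\end{equation}

\textbf{Step 3: Gaussian means of $\Phi$.} Since $\cR\ge0$, \eqref{modes} gives $a'\ge a$. As $a$ is bounded on $\R$, it follows that $a\le0$. The substitution $z\mapsto z+\xi e^{s/2}$ commutes with $\star$, so the same reasoning applies to the solution $w(z+\xi e^{s/2},s)$. Therefore
\[
\int\Phi(z+\xi,s)\,d\gamma(z)\le0\qquad\text{for all }\xi\in\R^n,\ s\in\R.
\]
Also $|\int g(z+\xi)\,d\gamma|\le e^{|\xi|^2/4}\|g\|_2$ for every $g\in L^2(\gamma)$. We deduce that $a+b\cdot\xi+A\xi\cdot\xi\le C\varepsilon^2$ for $|\xi|=1$. Using both $\xi$ and $-\xi$, we get
\begin{equation}\label{sign}
|b|\le|a|+|A|+C\varepsilon^2,\qquad A\le(|a|+C\varepsilon^2)\,\mathrm{Id}.
\end{equation}
Let $\bar a(s)=\sup_{s'\le s}|a(s')|$ and $\bar A(s)=\sup_{s'\le s}|A(s')|$, where $|A|^2=\tr A^2$. By \eqref{expand} and \eqref{sign}, for very negative $s$,
\begin{equation}\label{aA}
\varepsilon\le C(\bar a+\bar A).
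\end{equation}

\textbf{Step 4: the constant mode dominates.} We have $\|\Phi_2\|_2^2=8|A|^2$, so \eqref{modes} gives
\[
4\frac d{ds}|A|^2=\frac1m\int_0^\infty k(r)e^{-r}\int\Phi_2(s)\,N(\phi(s-r))\,d\gamma\,dr.
\]
In this step $\varepsilon$ and $\bar a$ are evaluated at $s$. Put $\chi=b(s-r)\cdot z+\Phi_2(s)$. Since $\|\Phi_2(s)-\Phi_2(s-r)\|_2\le Cr\varepsilon^2$, \eqref{expand} yields $\|\phi(s-r)-\chi\|_2\le\bar a+C(1+r)\varepsilon^2$. The $L^6(\gamma)$ norms of $\phi(s-r)$, $\chi$ and $\Phi_2(s)$ are $O(\varepsilon)$. By H\"older's inequality,
\[
\int\Phi_2(s)N(\phi(s-r))\,d\gamma=\frac{p(p-1)}2\int\Phi_2(s)\chi^2\,d\gamma+O\big(\bar a\varepsilon^2+(1+r)\varepsilon^4\big).
\]
Diagonalizing $A=A(s)$ and using the upper bound on $A$ in \eqref{sign}, we find
\[
\int\Phi_2(s)\chi^2\,d\gamma=64\tr A^3+8\,Ab(s-r)\cdot b(s-r)\le-c|A|^3+C\varepsilon^2(\bar a+\varepsilon^2).
\]
Consequently
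\[
\frac d{ds}|A|^2\le-c|A|^3+C\bar a\varepsilon^2+C\varepsilon^4.
\]
Since $A\to0$ at $-\infty$, the maximum of $|A|^2$ over $(-\infty,s]$ is attained, and the derivative is nonnegative at that point. As $\bar a$ and $\varepsilon$ are nondecreasing, we get $\bar A^3\le C\bar a\varepsilon^2+C\varepsilon^4$. With \eqref{aA} and $\bar a\le C\varepsilon$, this gives $\varepsilon^3\le C\bar a\varepsilon^2+C\varepsilon^4$. Hence $\varepsilon\le C\bar a$ for very negative $s$.

\textbf{Step 5: asymptotics.} By Step 4 and \eqref{modes}, there is $s_0$ such that $|a|=-a$ satisfies $|a|'\ge|a|-\frac14\bar a$ and $\bar a>0$ on $(-\infty,s_0]$. At a point where $|a|=\bar a$ we have $|a|'>0$, so this equality persists up to $s_0$. Such points exist arbitrarily near $-\infty$. Therefore $|a|'\ge\frac34|a|$ on $(-\infty,s_0]$, and $\varepsilon=O(e^{3s/4})$.

Now \eqref{modes} reads
\[
a'=a+O(e^{3s/2}),\qquad b'=\tfrac12b+O(e^{3s/2}),\qquad A'=O(e^{3s/2}).
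\]
Since $e^{-s/2}b\to0$, $A\to0$ and $a\le0$, integration gives $|b|+|A|=O(e^{3s/2})$ and $a=-\beta Te^s+O(e^{3s/2})$ for some $T\ge0$.

\textbf{Step 6: uniqueness.} Let $w_T=(1+Te^s)^{-\beta}$, the solution of \eqref{weq} corresponding to $\kappa(T-t)^{-\beta}$. Put $D=w-w_T$. By Step 5 and \eqref{expand},
\[
M(s)=\sup_{s'\le s}e^{-3s'/2}\|D(s')\|_2<\infty.
\]
We have $D=k\star(BD)$, where $B=p\int_0^1(w_T+\xi D)^{p-1}d\xi$ is bounded and $\|B-p\|_{4,s}\to0$ as $s\to-\infty$. Lemma \ref{norms} gives $\|D\|_{4,s}\le Ce^{3s/2}M(s)$. Hence
\[
M(s)\le\big(p\,\hat k(\tfrac32)+C\|B-p\|_{4,s}\big)M(s).
\]
Since $p\hat k(\frac32)<1$, we get $M(s)=0$ for very negative $s$. By Lemma \ref{norms}, $w\equiv w_T$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Fix $t_1<0$. To apply Theorem \ref{thmB} to $u\one_{t<t_1}$, we must check \eqref{tail} for all real $t$.

Let $g\in C_c^\infty(\R^n\times\R_-)$ with $0\le g\le u^p$. The function $Ig$ is smooth, vanishes in the distant past and tends to $0$ at infinity. If $u-Ig$ were negative somewhere, it would attain a negative minimum over some half-space $\{t\le t'\}$, $t'<0$. At that point $(\partial_t-\Delta)^\sigma(u-Ig)<0$, which is false. Hence $u\ge Iu^p$.

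Let $\bar u(t)$ be the mean of $u(\cdot,t)$ over any unit ball. By Jensen's inequality, $\bar u(t)\ge c\int_{t-1}^t\bar u^p$. Take $t_2\le t_1$ and $\delta=\frac13\min\{1,|t_1|\}$. Then $Y(t)=\int_{t_2}^t\bar u^p$ is finite and satisfies $Y'\ge c^pY^p$ on $[t_2,t_2+2\delta]$. So $Y(t_2+\delta)\le C_\delta$. Thus $u\one_{t<t_1}$ is uniformly locally integrable, and \eqref{tail} follows.

Theorem \ref{thmB} now gives $u\le C(t_1-t)^{-\beta}$ with $C$ independent of $t_1$. Let $t_1\to0$ and apply Theorem \ref{main}(i).
\end{proof}

\section{Solutions with energy below the singular steady state}\label{S4}

From now on $p>p_S$, that is,
\[
\alpha:=n-2\sigma-4\beta>0.
\]
In particular $\beta p<\frac n2$. For functions of $z$ alone we write $\cK\phi=\kappa^{1-p}k\star\phi$. The following estimates are proved in Appendix \ref{App}.

\begin{lemma}\label{potential}
Let $0<a<\frac n2-\sigma$ and $0<b<\frac n2$.
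\begin{enumerate}
\item[(a)] The function $H_a=\mu(a)\,\cG(|x|^{-2a-2\sigma})$ depends only on $(|x|^2,y)$, is homogeneous of degree $-2a$ in $X$, and has trace $|x|^{-2a}$. Moreover $H_a\asymp|X|^{-2a}$ and $-\partial H_a/\partial|x|^2\asymp|X|^{-2a-2}$.
\item[(b)] If $|f(x,t)|\le|x|^{-2a-2\sigma}$, then $|\cG f|\le C|X|^{-2a}$ and $|\nabla\cG f|\le Cy^{\vartheta-1}|X|^{-2a-\vartheta}$.
\item[(c)] If $|x|^{2\beta p}f_j\to|x|^{2\beta p}f$ weakly-$*$ in $L^\infty(\R^n\times\R)$, then $\cG f_j\to\cG f$ locally uniformly in $\{y\ge0,\ X\ne0\}\times\R$. In the coordinates \eqref{coord} with any center, $V_j(s)\to V(s)$ in $\cH^1$ for each $s$, and $s\mapsto V(s)\in\cH^1$ is continuous.
\item[(d)] We have $e^{t\Delta}|x|^{-2b}\le C(|x|^2+t)^{-b}$, $\ S(t)|X|^{-2b}\le C(|X|^2+t)^{-b}$, and
\[
\cK|z|^{-2b}\le C\begin{cases}|z|^{-2(b-\sigma)_+}&\text{for }|z|\le1,\text{ if }b\ne\sigma,\\ |z|^{-2\min\{b,\beta\}}&\text{for }|z|\ge1,\text{ if }b\ne\beta.\end{cases}
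\]
\end{enumerate}
\end{lemma}

The extension of $u_*$ is $U_*=c_*H_\beta\in\cH^1$. Let $E_*$ be its energy \eqref{energy} with $g=v_+^p$.

To gain compactness we truncate the nonlinearity in a scale-invariant way:
\[
f_\Lambda(x,u)=\min\{u_+,\Lambda|x|^{-2\beta}\}^p.
\]
The truncation will be removed with the help of the condition
\begin{equation}\label{K}
\iint_{\mathcal C_R(t)}f_\Lambda(x,u)\le KR^{n+2-2\beta p}\quad\text{for all }R>0,\ t\in\R,
\end{equation}
where $\mathcal C_R(t)=B_R\times(t-R^2,t)$. In what follows, \emph{symmetric} means radial and nonincreasing in $x$ (or $z$).

\begin{lemma}\label{outer}
For each $K$ there is $\Lambda_1(K)$ with the following property. Let $\Lambda\ge\Lambda_1(K)$, and let $u$ be a symmetric solution of $u=If_\Lambda(x,u)$ on $\R^n\times\R$ satisfying \eqref{K}. If $u=(-t)^{-\beta}v(z)$ for $t<0$, then $v\le\Lambda|z|^{-2\beta}$, and therefore $v=\cK v^p$.
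\end{lemma}

\begin{proof}
By \eqref{Istar}, $v=\cK f_\Lambda(z,v)\le\cK v^p$. Constants $C$ in this proof do not depend on $\Lambda$ or $u$.

\textbf{Step 1: the unit ball.} Let $R=|z|\le1$. On $\mathcal C_R(-1)$ we have $u\ge2^{-\beta}v(z)$. So \eqref{K} gives $\min\{2^{-\beta}R^{2\beta}v(z),\Lambda\}^p\le K/|B_1|$. For large $\Lambda$ it follows that
\begin{equation}\label{inner}
v(z)\le C\max\{1,|z|^{-2\beta}\}\quad\text{in }\R^n.
\end{equation}

\textbf{Step 2: uniform smallness at infinity.} We claim that for each $\epsilon>0$ there is $R\ge1$ such that $v(z)\le\epsilon$ whenever $|z|\ge R$ and $\Lambda\ge R$.

If not, there are solutions $u_j$ with $\Lambda_j\to\infty$ and $v_j(z_j)>\epsilon$, where $|z_j|\to\infty$. By Helly's theorem, \eqref{inner} and dominated convergence, a subsequence of $v_j$ converges pointwise to a symmetric solution of $v=\cK v^p$ with $v\ge\epsilon$. The functions $P_r|z|^{-2\beta p}$ are bounded on $|z|\ge1$, uniformly in $r$. So we may let $|z|\to\infty$ in the equation, and we get $v(\infty)=\kappa^{1-p}v(\infty)^p$. Thus $v\ge\kappa$.

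Put $\underline u=\liminf u_j$ on $\R^n\times\R$. By Fatou's lemma and \eqref{K}, we have $\underline u\ge I\underline u^p$ and $\underline u^p\in L^1_{loc}$. For $T>0$ let $u^T=\kappa(T-t)^{-\beta}$. The function $D=(u^T-\underline u)_+$ vanishes for $t<0$. On $\{t\le T'\}$, for any $T'<T$, it is bounded and satisfies
\[
D\le I\big((u^T)^p-\min\{\underline u,u^T\}^p\big)\le C_{T,T'}\,ID.
\]
Hence $D=0$. Letting $T\downarrow t$, we find $\underline u(\cdot,t)=\infty$ for every $t>0$. This contradiction proves the claim.

\textbf{Step 3: decay.} Fix $b\in(\beta/p,\beta)$. With $\epsilon$ and $R$ as in Step 2, put $M=\sup_{|z|\ge R}|z|^{2b}v$. It is finite by Lemma \ref{potential}(b). By \eqref{inner},
\[
v^p\le C_R|z|^{-2\beta p}+\epsilon^{p-1}M|z|^{-2b}.
\]
Lemma \ref{potential}(d) gives $M\le C_R'+C\epsilon^{p-1}M$, with $C$ independent of $\epsilon$. Fixing $\epsilon$ small, we get a bound for $M$ independent of $\Lambda$.

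Then $v^p\le C|z|^{-2\beta p}+C|z|^{-2bp}$ with $bp>\beta$. Lemma \ref{potential}(d) now yields $v\le C|z|^{-2\beta}$ for $|z|\ge1$. Together with \eqref{inner}, this proves the lemma.
\end{proof}

\begin{lemma}\label{bounded}
Suppose that $v=\cK v^p$, $0\le v\le\Lambda|z|^{-2\beta}$, and $|z|^{2\beta}v(z)\to0$ as $z\to0$. Then $v$ is bounded.
\end{lemma}

\begin{proof}
Fix $b\in(0,\beta)$ with $bp<\sigma$. By Lemma \ref{potential}(d), we can choose $\epsilon>0$ so that $\epsilon\,\cK|z|^{-2a-2\sigma}\le\frac12|z|^{-2a}$ in $B_1$ for both $a=b$ and $a=\beta$. By hypothesis, $v^p\le C+\epsilon|z|^{-2\sigma}v\one_{B_1}$. Hence
\[
v\le C_1+\epsilon\,\cK\big(|z|^{-2\sigma}v\one_{B_1}\big).
\]
By induction, $v\le2C_1|z|^{-2b}+2^{-j}\Lambda|z|^{-2\beta}$ in $B_1$ for every $j$. So $v^p\le C(1+|z|^{-2bp})$, and $\cK v^p$ is bounded.
\end{proof}

\begin{definition}\label{class}
Given $K>0$, $\Lambda\ge\Lambda_1(K)$ and $\bar E<E_*$, let $\cS$ be the set of symmetric solutions of $u=If_\Lambda(x,u)$ on $\R^n\times\R$ which satisfy \eqref{K} and have the following property. For every center $t_0$, the extension $U=\cG f_\Lambda(x,u)$ satisfies \eqref{mono} for all $s<s'$, and $E[V(s)]\le\bar E$ for all $s$. Here $E$ is taken with $g=f_\Lambda$.
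\end{definition}

The class $\cS$ is invariant under scaling and time translation. By Lemma \ref{potential}(c), it is compact under locally uniform convergence in $\{x\ne0\}$. Energies converge along convergent sequences, since the boundary term in \eqref{energy} is dominated by the integrable function $C|z|^{\alpha-n}\rho$.

\begin{proposition}\label{profile}
If some $u\in\cS$ does not vanish identically in $\{t<0\}$, then the equation $v=\cK v^p$ has a symmetric solution with $0<v\le C(1+|z|)^{-2\beta}$.
\end{proposition}

\begin{proof}
For any element of $\cS$ and any center $t_0$, the function $E[V(s)]$ is bounded and monotone. Consider a limit of the rescalings $r_j^{2\beta}u(r_jx,t_0+r_j^2t)$, with $r_j\to\infty$ or $r_j\to0$. Its energy is constant, equal to the limit of $E[V(s)]$ at $-\infty$ or $+\infty$ respectively. By \eqref{mono} it is self-similar for $t<0$. By Lemma \ref{outer}, its profile satisfies $v\le\Lambda|z|^{-2\beta}$ and $v=\cK v^p$.

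The energy of such a self-similar solution is
\begin{equation}\label{positive}
\Big(\frac12-\frac1{p+1}\Big)\int v^{p+1}\rho\,dz\ge0.
\end{equation}
To see this, let $V_j$ be the profile of $\cG\big((-t)^{-\beta p}\min\{v^p,j\}\one_{t<0}\big)$. Take $\varphi=V_j$ in its equation \eqref{weak}, and let $j\to\infty$ using Lemma \ref{potential}(c). The same computation shows that $E_*>0$.

Now take the given $u$ and $t_0=0$. Let $\bar u\in\cS$ be a limit with $r_j\to\infty$, and let $v$ be its profile. If $v\equiv0$, then the energy of $u$ tends to $0$ at $-\infty$. Its limit at $+\infty$ is nonnegative by \eqref{positive}, so it is constant. Then $u$ is self-similar, and $u=\bar u=0$ for $t<0$, contrary to the hypothesis. So $v\not\equiv0$, and $v=\cK v^p>0$.

By Lemma \ref{bounded}, it remains to show that $|z|^{2\beta}v(z)\to0$ as $z\to0$. Suppose that $r_j^{2\beta}v(r_je_1)\ge c>0$ with $r_j\to0$. Put $u_j(x,t)=r_j^{2\beta}\bar u(r_jx,-1+r_j^2t)$. A subsequence converges to some $u_\infty\in\cS$, which is self-similar for $t<0$ and has $u_\infty(e_1,0)\ge c$. The self-similarity of $\bar u$ gives
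\[
u_j(x,t)=(1-r_j^2t)^{-\beta}\,u_j\big((1-r_j^2t)^{-1/2}x,0\big)\qquad\text{for }r_j^2t<1.
\]
So $u_\infty$ is also independent of $t$. Hence $u_\infty=c'|x|^{-2\beta}$ with $0<c'\le\Lambda$, and the equation forces $c'=c_*$. Then $u_\infty$ has energy $E_*>\bar E$, a contradiction.
\end{proof}

\section{Existence of nonconstant self-similar solutions}\label{S5}

We now construct a nonzero element of $\cS$. We begin with the initial data. This is the only place where \eqref{JL} is used.

\begin{proposition}\label{data}
Assume \eqref{JL}, and let $M_0>0$. There are positive functions $W_\tau(X)$, $\tau\in[0,1]$, and constants $C,\delta,R>0$ and $\bar E\in(0,E_*)$ such that:
\begin{enumerate}
\item[(a)] $W_\tau$ is symmetric for each $y$ and nondecreasing in $\tau$, and
\[
|W_\tau-W_{\tau'}|\le C|\tau-\tau'|\,|X|^{-2\beta},\qquad W_\tau\le C\min_\pm|X|^{-2\beta\pm2\delta};
\]
\item[(b)] $W_0\le U_*$, and $W_1\ge M_0R^{-2\beta}$ for $R\le|X|\le2R$;
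\item[(c)] for all $\tau$ and all $r>0$, the function $r^{2\beta}W_\tau(r\,\cdot)$ belongs to $\cH^1$, and its energy with $g=v_+^p$ is at most $\bar E$.
\end{enumerate}
\end{proposition}

\begin{proof}
\textbf{Step 1: Emden-Fowler variables.} Write $X=e^\ell\omega$, with $\omega$ in the upper unit hemisphere. Then $d\nu=e^{(n+2-2\sigma)\ell}\,d\ell\,d\nu_S(\omega)$. In this proof, $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(\nu_S)$.

Let $W=|X|^{-2\beta}\Theta(\ell,\omega)$, with $\|\Theta\|$, $\|\Theta_\ell\|$ and $\|\nabla_\omega\Theta\|$ bounded. Then
\[
\int(|\nabla W|^2+\beta W^2)\rho\,d\nu=\int_\R\big(\|\Theta_\ell-2\beta\Theta\|^2+\|\nabla_\omega\Theta\|^2+\beta e^{2\ell}\|\Theta\|^2\big)e^{\alpha\ell-e^{2\ell}/4}\,d\ell.
\]
Integration by parts replaces the cross term $-2\beta\,\partial_\ell\|\Theta\|^2$ by $(2\alpha\beta-\beta e^{2\ell})\|\Theta\|^2$. Applying this to the dilates of $W$, we obtain
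\begin{equation}\label{EF}
E[r^{2\beta}W(r\,\cdot)]=r^{-\alpha}\int_\R\Big(\frac12\|\Theta_\ell\|^2+\cP(\Theta)\Big)e^{\alpha\ell}\exp\Big(-\frac{e^{2\ell}}{4r^2}\Big)d\ell,
\end{equation}
where
\[
\cP(\Theta)=\frac12\|\nabla_\omega\Theta\|^2+\beta(2\beta+\alpha)\|\Theta\|^2-\frac1{p+1}\int_{S^{n-1}}\Theta_+^{p+1}.
\]

By Lemma \ref{potential}(b), the restriction of $H_a$ to the hemisphere has finite Dirichlet energy. Separating variables in the extension problem for $H_a$ gives
\begin{equation}\label{angular}
\langle\nabla_\omega H_a,\nabla_\omega\varphi\rangle+2a(n-2\sigma-2a)\langle H_a,\varphi\rangle=\mu(a)\int_{S^{n-1}}\varphi.
\end{equation}
Let $a_1=\frac{n-2\sigma}4$. On the hemisphere put $\Theta_*=c_*H_\beta$ and $\Theta_1=c_1H_{a_1}$, where $c_1>0$ is chosen so that $\|\Theta_1\|=1$. The coefficient $2a(n-2\sigma-2a)$ equals $2\beta(2\beta+\alpha)$ for $a=\beta$, and $2\beta(2\beta+\alpha)+\alpha^2/4$ for $a=a_1$. So \eqref{angular} gives $\cP'(\Theta_*)=0$ and
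\begin{align}
\cP''(\Theta_*)[\Theta_*,\Theta_1]&=-(p-1)c_*^p\,c_1|S^{n-1}|<0,\label{mixed}\\
\cP''(\Theta_*)[\Theta_1,\Theta_1]&=-\frac{\alpha^2}4-\big(p\mu(\beta)-\mu(a_1)\big)c_1^2|S^{n-1}|.\notag
\end{align}
By \eqref{JL}, we can fix $\lambda$ with $\alpha^2/4<\lambda<-\cP''(\Theta_*)[\Theta_1,\Theta_1]$.

\textbf{Step 2: a curve through $\Theta_*$.} For small $\epsilon>0$ and $\theta\in\R$, let $\bar\theta$ be the point of $[-\epsilon,\epsilon]$ nearest to $\theta$. Define
\[
\Xi(\theta)=e^{\theta-\bar\theta}\,(\Theta_*+\bar\theta\,\Theta_1).
\]
By Lemma \ref{potential}(a), $\Xi$ is increasing in $\theta$. Moreover, with constants independent of small $\epsilon$,
\begin{equation}\label{Xi}
\Xi(\theta)\asymp e^\theta,\qquad|\Xi'(\theta)|\le Ce^\theta,\qquad\frac{\partial}{\partial|x|^2}\big(|X|^{-2\beta}\Xi(\theta)\big)\le-c\,e^\theta|X|^{-2\beta-2},
\end{equation}
where the last derivative is taken at fixed $\theta$ and $y$. We claim that
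\begin{equation}\label{below}
2\big(\cP(\Xi(\theta))-\cP(\Theta_*)\big)\le-\lambda\bar\theta^{\,2}\qquad\text{for all }\theta\in\R.
\end{equation}
For $|\theta|\le\epsilon$ this is Taylor's formula. Next, the function $\xi\mapsto\cP(\xi\,\Xi(\pm\epsilon))$ first increases and then decreases on $(0,\infty)$. Its derivative at $\xi=1$ is $\pm\epsilon\,\cP''(\Theta_*)[\Theta_*,\Theta_1]+O(\epsilon^2)$. By \eqref{mixed}, it decreases on $[1,\infty)$ for the upper sign and increases on $(0,1]$ for the lower sign. This proves \eqref{below}.

\textbf{Step 3: the family.} Let $\psi$ solve
\[
\psi''+\alpha\psi'+\lambda\psi=0,\qquad\psi(0)=1,\quad\psi'(0)=0.
\]
Because $\lambda>\alpha^2/4$, it has a first positive zero $\ell_1$. It decreases on $[0,\ell_1]$, and
\begin{equation}\label{psi}
\int_0^\ell\big((\psi')^2-\lambda\psi^2\big)e^{\alpha\ell'}d\ell'=\psi(\ell)\psi'(\ell)e^{\alpha\ell}\le0\qquad\text{for }0\le\ell\le\ell_1.
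\end{equation}
We shall fix, in this order, $\epsilon$, a height $\theta_{\max}>1$, and slopes $\eta$ and $\eta'$ with $0<\eta'\le\eta\le\epsilon$. Put
\[
\ell_2=\ell_1+\frac{\theta_{\max}}\eta,\qquad\ell_3=\ell_2+\frac{\theta_{\max}-\epsilon}\eta,\qquad\ell_4=\ell_3+\ell_1,\qquad\zeta(\ell)=\theta_{\max}-\eta|\ell-\ell_2|.
\]
Define $W_\tau=|X|^{-2\beta}\,\Xi(\theta_\tau(\ell))$, where
\[
\theta_\tau(\ell)=\begin{cases}
-\epsilon+\eta\ell,&\ell\le0,\\
-\epsilon\psi(\ell),&0\le\ell\le\ell_1,\\
\tau\zeta(\ell),&\ell_1\le\ell\le\ell_3,\\
\tau\epsilon\psi(\ell-\ell_3),&\ell_3\le\ell\le\ell_4,\\
-\eta'(\ell-\ell_4),&\ell\ge\ell_4.
\end{cases}
\]
The function $\theta_\tau$ is continuous, and $|\theta_\tau'|\le C\epsilon$ with $C$ depending only on $\psi$. By \eqref{Xi}, we can therefore fix $\epsilon$ so that $|\theta_\tau'|\le1$ and $W_\tau$ is symmetric, whatever the later choices. The rest of (a) follows from \eqref{Xi}, for any $\delta\le\eta'/2$.

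Since $\theta_0\le0$, we have $W_0\le U_*$. With $R=e^{\ell_2}$, we have $W_1\ge c\,e^{\theta_{\max}}R^{-2\beta}$ for $R\le|X|\le2R$, where $c$ is independent of $\theta_{\max}$. We fix $\theta_{\max}$ so that (b) holds.

\textbf{Step 4: the energy.} Let $B=\sup_{\theta\le\theta_{\max}}\|\Xi'(\theta)\|^2$, and require $B\eta^2\le\lambda\epsilon^2/2$. Put
\[
L(\ell)=\|\Xi'(\theta_\tau)\|^2(\theta_\tau')^2-\lambda\bar\theta_\tau^{\,2}.
\]
We estimate $L$ on each of the five intervals.
\begin{itemize}
\item On $(-\infty,0]$ we have $L\le-\lambda\epsilon^2/2$. So $\int_{-\infty}^0Le^{\alpha\ell}d\ell\le-\lambda\epsilon^2/(2\alpha)$.
\item On $[0,\ell_1]$ and $[\ell_3,\ell_4]$ we have $\|\Xi'(\theta_\tau)\|=1$. By \eqref{psi}, the integral of $Le^{\alpha\ell}$ over any initial segment of either interval is nonpositive.
\item On $[\ell_1,\ell_3]$ we have $L\le\tau^2(B\eta^2-\lambda\min\{\zeta,\epsilon\}^2)$. So $L\le B\eta^2$, and $L\le0$ once $\ell\ge\ell_1+\sqrt{B/\lambda}$. The integral of $L_+e^{\alpha\ell}$ is at most $C\eta^2$, with $C$ independent of $\eta$.
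\item On $[\ell_4,\infty)$ the same reasoning bounds the integral of $L_+e^{\alpha\ell}$ by $C(\eta')^2e^{\alpha\ell_4}$. Also $L\le-\lambda\epsilon^2/2$ for $\ell\ge\ell_4+\epsilon/\eta'$.
\end{itemize}
Choose $\eta$, and then $\eta'$, so that the two positive contributions add up to at most $\lambda\epsilon^2/(4\alpha)$. Then there is $c>0$, independent of $\tau$, such that
\[
\int_{-\infty}^\ell(L+2c)\,e^{\alpha\ell'}d\ell'\le0\qquad\text{for all }\ell\in\R.
\]
The weight $\exp(-e^{2\ell}/4r^2)$ decreases to $0$ as $\ell$ increases. So \eqref{EF}, \eqref{below} and an integration by parts give
\[
E[r^{2\beta}W_\tau(r\,\cdot)]-E_*\le\frac{r^{-\alpha}}2\int_\R L\,e^{\alpha\ell}\exp\Big(-\frac{e^{2\ell}}{4r^2}\Big)d\ell\le-c\int_\R e^{\alpha\ell-e^{2\ell}/4}\,d\ell.
\]
This proves (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{exist}]
\textbf{Step 1: the constants.} There is $c_0=c_0(n,\sigma)>0$ such that, for $f\ge0$,
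\begin{equation}\label{spread}
If\ge c_0R^{2\sigma-n-2}\iint_{\mathcal C_R(t)}f\qquad\text{on }\mathcal C_{2R}(t+5R^2).
\end{equation}
Fix $K\ge\int_{B_1}u_*^p$ with $|B_1|(c_0K)^p>K$. Then $u_*$ satisfies \eqref{K} for every $\Lambda$. If $\Lambda\ge4^\beta c_0K$, we also have
\begin{equation}\label{trigger}
u\ge c_0KR^{-2\beta}\text{ on }\mathcal C_{2R}(t)\quad\Longrightarrow\quad\iint_{\mathcal C_{2R}(t)}f_\Lambda(x,u)>K(2R)^{n+2-2\beta p}.
\end{equation}

Take $W_\tau$, $R$, $\delta$ and $\bar E$ from Proposition \ref{data}; we may assume $\delta<\min\{\beta,\sigma\}$. Let $h_\tau$ be the trace of $S(t)W_\tau$, extended by $0$ to $t\le0$. The kernel formula for $S(t)$ gives $h_1\ge c(n,\sigma)M_0R^{-2\beta}$ on $\mathcal C_{2R}(5R^2)$. We fix $M_0$ so that this lower bound is at least $c_0KR^{-2\beta}$. Finally we fix
\[
\Lambda\ge\max\big\{\Lambda_1(K),\ 4^\beta c_0K,\ \sup|X|^{2\beta}W_1\big\}.
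\]
These choices determine $\cS$. The truncation does not change the energies in Proposition \ref{data}(c).

Let $\cX$ be the Banach space of measurable functions $u$ which vanish for $t\le0$, and for which $|x|^{2\beta}u$ is bounded and tends to $0$ as $\big|\log|x|\big|+|t|\to\infty$. Its norm is $\sup|x|^{2\beta}|u|$. By Lemma \ref{potential}(d),
\begin{equation}\label{free}
S(t)W_\tau\le C\min_\pm(|X|^2+t)^{-\beta\pm\delta},
\end{equation}
and $\tau\mapsto h_\tau$ is a continuous path in $\cX$.

\textbf{Step 2: minimal solutions.} Let $u_\tau$ be the increasing limit of the iteration $u\mapsto h_\tau+If_\Lambda(x,u)$ started from $0$. It solves
\begin{equation}\label{ivp}
u=h_\tau+If_\Lambda(x,u)
\end{equation}
and lies below every nonnegative supersolution. It is symmetric and nondecreasing in $\tau$, vanishes for $t\le0$, and is at most $C|x|^{-2\beta}$. Let $U_\tau=S(t)W_\tau+\cG f_\Lambda(x,u_\tau)$ for $t\ge0$.

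For every center $t_0>0$, the function $U_\tau$ satisfies \eqref{mono} on $0\le t<t_0$. Indeed, run the same iteration with the nonlinearity $\min\{f_\Lambda,j(t_0-t)^{-\beta p}\}$ on $t<t_0$. Proposition \ref{monotone} applies to the resulting solutions. They increase with $j$ to a solution of \eqref{ivp} on $t<t_0$ lying below $u_\tau$, hence to $u_\tau$. Lemma \ref{potential}(c) allows us to pass to the limit in \eqref{mono}. By Proposition \ref{data}(c), all these energies of $U_\tau$ are at most $\bar E$.

\textbf{Step 3: if $u_\tau\in\cX$, then $u_\tau$ satisfies \eqref{K}.} Suppose that the inequality in \eqref{K} fails on a cylinder of radius $R'$. By \eqref{spread}, $u_\tau\ge c_0K(R')^{-2\beta}$ on a cylinder of radius $2R'$. By \eqref{trigger}, the inequality fails there too. Iterating, we find points with $|x|=2^jR'$ at which $|x|^{2\beta}u_\tau\ge c_0K$. So $u_\tau\notin\cX$.

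\textbf{Step 4: the set of $\tau$ with $u_\tau\in\cX$ is open in $[0,1]$.} The operator $D\mapsto I(|x|^{-2\sigma}D)$ has norm at most $1/\mu(\beta)$ with respect to $\sup|x|^{2\beta}|D|$. It maps $\cX$ into itself. Indeed, functions with compact support in $\{x\ne0\}$ are dense in $\cX$, and their images are $O((1+|x|^2+|t|)^{\sigma-1-n/2})$.

Let $u_\tau\in\cX$, and consider on $\cX$ the map
\[
\Psi(D)=h_{\tau'}-h_\tau+I\big(f_\Lambda(x,u_\tau+D)-f_\Lambda(x,u_\tau)\big).
\]
Choose $\epsilon>0$ with $p(2\epsilon)^{p-1}\le\mu(\beta)/4$. Choose $T_1$ so that $|x|^{2\beta}u_\tau\le\epsilon$ outside $\Sigma=\{|\log|x||+|t|\le T_1\}$. If $|x|^{2\beta}|D_i|\le\epsilon$ for $i=1,2$, then
\[
|f_\Lambda(x,u_\tau+D_1)-f_\Lambda(x,u_\tau+D_2)|\le\Big(\frac{\mu(\beta)}4|x|^{-2\sigma}+C\one_\Sigma\Big)|D_1-D_2|.
\]
Use the equivalent norm $\sup e^{-q\min\{t,T_1\}}|x|^{2\beta}|D|$, with $q$ large. Since $e^{t\Delta}|x|^{-2\beta}\le C|x|^{-2\beta}$, the operator $D\mapsto I(\one_\Sigma D)$ has norm $O(q^{-\sigma})$. So $\Psi$ is $\frac12$-Lipschitz on the ball of radius $\epsilon e^{-qT_1}$. For $\tau'$ near $\tau$ it maps this ball into itself, and has a fixed point $D$.

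Then $u_\tau+D\in\cX$ is a nonnegative solution of \eqref{ivp} with parameter $\tau'$. By minimality, $u_{\tau'}\in\cX$.

\textbf{Step 5: the threshold.} Since $W_0\le U_*$, the function $u_*\one_{t>0}$ is a supersolution for $\tau=0$. So $u_0$ satisfies \eqref{K}. By \eqref{trigger} and the choice of $M_0$, $u_1$ does not.

Let $\tau^*$ be the supremum of those $\tau$ for which $u_\tau$ satisfies \eqref{K}, and put $u=u_{\tau^*}$. If $\tau^*>0$, minimality gives $u_\tau\uparrow u$ as $\tau\uparrow\tau^*$. Hence in all cases $u$ satisfies \eqref{K}, and $\tau^*<1$. By Steps 3 and 4, $u\notin\cX$. So there are $R_j,t_j>0$ with
\[
|\log R_j|+t_j\to\infty,\qquad R_j^{2\beta}u(R_je_1,t_j)\ge c>0.
\]

\textbf{Step 6: rescaling.} Put $u^j(x,t)=R_j^{2\beta}u(R_jx,t_j+R_j^2t)$. Since $h_{\tau^*}\in\cX$, its rescalings tend to $0$ locally uniformly in $\{x\ne0\}$. By Lemma \ref{potential}(c), a subsequence of $u^j$ converges to a symmetric solution of $u^\infty=If_\Lambda(x,u^\infty)$. It satisfies \eqref{K} and $u^\infty(e_1,0)\ge c$. By the equation, it does not vanish identically for $t<0$.

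We check that $u^\infty\in\cS$. We may assume that $\bar t_j=-t_j/R_j^2$ converges to some $\bar t\in[-\infty,0]$. Fix $t>\bar t$ and put $T_j=R_j^2(t-\bar t_j)$. By \eqref{free}, the rescaled free part of $U_{\tau^*}$ at time $t$ is at most
\[
C(t-\bar t_j)^{-\beta}\min\{T_j,T_j^{-1}\}^\delta.
\]
This tends to $0$, because either $\bar t=-\infty$, or $\bar t$ is finite and $|\log R_j|\to\infty$. The semigroup of \eqref{weak} with $g=0$ is self-adjoint, so it maps $\cH$ boundedly into $\cH^1$ at positive times. Hence the free part tends to $0$ in $\cH^1$ at every time $t\in(\bar t,t_0)$, for every center $t_0$.

By Lemma \ref{potential}(c), both \eqref{mono} and the bound $E\le\bar E$ pass to the limit for times after $\bar t$. If $\bar t$ is finite, then the extension of $u^\infty$ vanishes for $t\le\bar t$. Both properties then extend to all times, by the continuity in Lemma \ref{potential}(c) and because $\bar E>0$.

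Thus $u^\infty\in\cS$, and Proposition \ref{profile} provides the profile $v$. By \eqref{Istar} and Lemma \ref{integral}, $(-t)^{-\beta}v(x/\sqrt{-t})$ is a weak solution of \eqref{eq}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
We have $n>2\sigma+4\beta$. Let $n'$ be the least integer greater than $2\sigma+4\beta$. Then $1\le n'\le n$, and $d=\frac14(n'-2\sigma-4\beta)\in(0,\frac14]$. In dimension $n'$,
\[
p\,\mu(\beta)=4^\sigma\,\Gamma_\sigma(\beta+1)\,\Gamma_\sigma(\beta+2d)>4^\sigma\,\Gamma_\sigma(\beta+d)^2=\mu\big(\tfrac{n'-2\sigma}4\big).
\]
So Theorem \ref{exist} gives a bounded, positive, nonconstant profile on $\R^{n'}$. Regarded as a function on $\R^n$ which is independent of the remaining variables, it still solves $v=\cK v^p$.
\end{proof}

\appendix

\section{Proofs of the auxiliary results}\label{App}

\begin{proof}[Proof of Lemma \ref{integral}]
Let $f=|u|^{p-1}u$, so that $I|f|\le C(-t)^{-\beta}$. For $\varphi\in C_c^\infty(\R^n\times\R_-)$, the function $(-\partial_t-\Delta)^\sigma\varphi$ is integrable and vanishes for $t$ near $0$. The adjoint of $I$ maps it back to $\varphi$, as one sees from the Fourier-Laplace transform. By Fubini's theorem, $(\partial_t-\Delta)^\sigma If=f$ in the weak sense.

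It remains to show that a weak solution $D$ of $(\partial_t-\Delta)^\sigma D=0$ with $|D|\le C(-t)^{-\beta}$ vanishes. Fix $t_1<0$. After mollification, $D$ has bounded derivatives and solves the equation pointwise in $\{t\le t_1\}$. Suppose that its supremum there is positive. The times of a maximizing sequence are bounded. Translating in $x$ and passing to a limit, we may assume that the supremum is attained. At that point $(\partial_t-\Delta)^\sigma D>0$, because $D\to0$ uniformly as $t\to-\infty$. This is a contradiction. The same argument applies to $-D$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{monotone}]
The weights $y^{\pm(1-2\sigma)}$ are integrable near $0$. The Cauchy-Schwarz inequality in $y$ therefore gives, for every $\epsilon>0$,
\[
\int v^2\rho\,dz\le\epsilon\|\nabla V\|_{\cH}^2+C_\epsilon\|V\|_{\cH}^2.
\]
Since $g$ is Lipschitz in $v$, the functional $E+C\|\cdot\|_{\cH}^2$, set equal to $+\infty$ outside $\cH^1$, is convex and lower semicontinuous on $\cH$ for large $C$.

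For such a functional, each point of finite energy is the starting point of a gradient flow satisfying the energy identity \cite[Theorem 3.6 and Proposition 3.12]{Brezis}. So there is a solution $\tilde V$ of \eqref{weak}, with flux $g(z,\tilde v)$ and $\tilde V(s_1)=V(s_1)$, such that
\[
\int_s^{s'}\|\tilde V_s\|_{\cH}^2=E[\tilde V(s)]-E[\tilde V(s')].
\]
Its flux is bounded, so it is given by \eqref{duhamel}. On $[t_1,t_2]$, for any $t_2<t_0$, the difference $D$ of the two traces is bounded and satisfies $|D|\le CI(|D|\one_{t>t_1})$. Hence $D=0$ and $\tilde V=V$. The Cauchy-Schwarz inequality in $s$ gives \eqref{mono}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{potential}]
We use the identity
\begin{equation}\label{super}
|x|^{-2b}=c_b\int_0^\infty r^{-b-1}e^{-|x|^2/4r}\,dr.
\end{equation}

(a) On functions independent of $t$, the operator $I$ is the Riesz potential $(-\Delta)^{-\sigma}$. This gives the trace. Insert \eqref{super} with $b=a+\sigma$ into the definition of $\cG$, and use the variables $t+r$ and $\xi=t/(t+r)$. The result is
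\[
H_a(X)=c\int_0^1\xi^{\sigma-1}(1-\xi)^{\frac n2-a-\sigma-1}\Big(|x|^2+\frac{y^2}\xi\Big)^{-a}d\xi,\qquad c>0.
\]
The remaining assertions follow from this formula.

(b) The first bound follows from (a). For the second, we have
\[
\int_0^\infty|\nabla G(X,t)|\,dt=C|X|^{2\sigma-n-1}\le Cy^{\vartheta-1}|X|^{2\sigma-\vartheta-n}.
\]
The function $\int|X-(x',0)|^{2\sigma-\vartheta-n}|x'|^{-2a-2\sigma}dx'$ is homogeneous of degree $-2a-\vartheta$. It is bounded on $|X|=1$, since $\vartheta<2\sigma$ and $2a+2\sigma<n$.

(c) Consider the kernel $G(X-(x',0),t-t')\,|x'|^{-2\beta p}\one_{t'<t}$. Its integral in $(x',t')$ is $H_\beta(X)/\mu(\beta)$, which is continuous for $X\ne0$. By Scheff\'e's lemma, the kernel is a continuous function of $(X,t)$ with values in $L^1(dx'dt')$. This gives equicontinuity and locally uniform convergence.

The same argument with $\nabla G$ shows that, for $y>0$, the gradients are continuous and converge pointwise. The majorants in (b), with $a=\beta$, belong to $\cH$ because $\vartheta>\sigma$ and $\alpha>0$. Dominated convergence gives the assertions about $\cH^1$.

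(d) Both semigroups send $e^{-|\cdot|^2/4r}$ to $\big(\frac r{r+t}\big)^{N/2}e^{-|\cdot|^2/4(r+t)}$, with $N=n$ and $N=n+2-2\sigma$ respectively. Since $2b<N$, the first two bounds follow from \eqref{super}. In particular,
\[
P_r|z|^{-2b}\le C\big(e^{-r}|z|^2+1-e^{-r}\big)^{-b}.
\]
The quantity in parentheses is at least $\max\{|z|^2,1-e^{-r}\}$ if $|z|\le1$, and at least $\max\{e^{-r}|z|^2,1\}$ if $|z|\ge1$. Integrating against $k(r)\,dr$ gives the last bound.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Brezis} H. Brezis, \emph{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}, North-Holland, 1973.

\bibitem{BQ} C. Budd and Y.-W. Qi, The existence of bounded solutions of a semilinear elliptic equation, \emph{J. Differential Equations} 82 (1989), 207--218.

\bibitem{Bus} I. Bustamante, A monotonicity formula for a semilinear fractional parabolic equation, arXiv:2504.10383.

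\bibitem{CDZ} K.-S. Chou, S.-Z. Du and G.-F. Zheng, On partial regularity of the borderline solution of semilinear parabolic problems, \emph{Calc. Var. Partial Differential Equations} 30 (2007), 251--275.

\bibitem{CM} T. H. Colding and W. P. Minicozzi II, Generic mean curvature flow I: generic singularities, \emph{Ann. of Math.} 175 (2012), 755--833.

\bibitem{DDW} J. D\'avila, L. Dupaigne and J. Wei, On the fractional Lane-Emden equation, \emph{Trans. Amer. Math. Soc.} 369 (2017), 6087--6104.

\bibitem{FK} S. Filippas and R. V. Kohn, Refined asymptotics for the blowup of $u_t-\Delta u=u^p$, \emph{Comm. Pure Appl. Math.} 45 (1992), 821--869.

\bibitem{GK} Y. Giga and R. V. Kohn, Asymptotically self-similar blow-up of semilinear heat equations, \emph{Comm. Pure Appl. Math.} 38 (1985), 297--319.

\bibitem{GLS} G. Gripenberg, S.-O. Londen and O. Staffans, \emph{Volterra Integral and Functional Equations}, Cambridge University Press, 1990.

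\bibitem{GOX} Y. Guo, Y. Ouyang and J. Xie, An optimal Liouville theorem for the fully fractional heat equation, arXiv:2611.26767.

\bibitem{HV} M. A. Herrero and J. J. L. Vel\'azquez, Blow-up behaviour of one-dimensional semilinear parabolic equations, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 10 (1993), 131--189.

\bibitem{Lepin} L. A. Lepin, Countable spectrum of eigenfunctions of a nonlinear heat-conduction equation with distributed parameters, \emph{Differentsial'nye Uravneniya} 24 (1988), 1226--1234.

\bibitem{MM} H. Matano and F. Merle, Threshold and generic type I behaviors for a supercritical nonlinear heat equation, \emph{J. Funct. Anal.} 261 (2011), 716--748.

\bibitem{MZ98} F. Merle and H. Zaag, Optimal estimates for blowup rate and behavior for nonlinear heat equations, \emph{Comm. Pure Appl. Math.} 51 (1998), 139--196.

\bibitem{MZ00} F. Merle and H. Zaag, A Liouville theorem for vector-valued nonlinear heat equations and applications, \emph{Math. Ann.} 316 (2000), 103--137.

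\bibitem{Nelson} E. Nelson, The free Markoff field, \emph{J. Funct. Anal.} 12 (1973), 211--227.

\bibitem{NS} K. Nystr\"om and O. Sande, Extension properties and boundary estimates for a fractional heat operator, \emph{Nonlinear Anal.} 140 (2016), 29--37.

\bibitem{Q} P. Quittner, Optimal Liouville theorems for superlinear parabolic problems, \emph{Duke Math. J.} 170 (2021), 1113--1136.

\bibitem{SWWY} Y. Sire, J. Wei, K. Wu and Z. Ye, Giga-Kohn-type results for the fully fractional heat equation, arXiv:2607.16785.

\bibitem{ST} P. R. Stinga and J. L. Torrea, Regularity theory and extension problem for fractional nonlocal parabolic equations and the master equation, \emph{SIAM J. Math. Anal.} 49 (2017), 3893--3924.

\bibitem{Troy} W. C. Troy, The existence of bounded solutions of a semilinear heat equation, \emph{SIAM J. Math. Anal.} 18 (1987), 332--336.

\bibitem{WWW} K. Wang, J. Wei and K. Wu, $F$-stability, entropy and energy gap for supercritical Fujita equation, arXiv:2407.20035.

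\end{thebibliography}

\end{document}
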